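\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PP}{\mathcal{P}_0}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{SHARP TANGENTIAL CONVERGENCE FOR THE SQUARE ROOT OF THE POISSON KERNEL
IN SYMMETRIC SPACES OF ARBITRARY RANK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the disc, the normalized integral of an $L^p$ function against the square root of the Poisson kernel
converges almost everywhere in regions having logarithmic contact with the boundary.

We find the exact extent of this phenomenon in every Riemannian symmetric space of noncompact type.
For $1<p<\infty$ and all increasing star-shaped approach regions, almost everywhere convergence, the strong
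type maximal inequality and a finite list of volume conditions are equivalent. The approach to the boundary
is unrestricted, and the critical regions are included.
\end{abstract}

\section{Introduction}

For a function $f$ on the unit circle put
\[
P_0f(z)=\int_{-\pi}^{\pi}\left(\frac{1-|z|^2}{|z-e^{i\theta}|^2}\right)^{1/2}f(\theta)\,d\theta,
\qquad \PP f=\frac{P_0f}{P_01}.
\]
The function $P_0f$ is an eigenfunction of the hyperbolic Laplacian at the bottom of the spectrum.
By Littlewood's theorem, ordinary Poisson integrals need not converge along tangential curves.
The operator $\PP$ behaves better. Sj\"ogren \cite{S84} ($p=1$) and R\"onning \cite{R97} ($1<p<\infty$)
proved that for $f\in L^p$ one has $\PP f(z)\to f(\theta)$, for almost all $\theta$, within the regions
\begin{equation}\label{disc}
|z-e^{i\theta}|<a(1-|z|)\Big(\log\frac2{1-|z|}\Big)^p,
\end{equation}
and these regions are optimal. Katkovskaya and Krotov \cite{KK} showed that for $p>1$ the corresponding
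maximal operator is of strong type $(p,p)$, also on spaces of homogeneous type. Symmetric spaces of rank one
are treated in \cite{R97b,Sv}, and general kernels on the circle in \cite{Saf}.

In higher rank, Sjogren's theorem \cite{S86} gives admissible convergence of ordinary Poisson integrals of
$L^p$ functions, $p>1$. In \cite{S88} he proved Fatou theorems for $\PP$, some for all symmetric spaces and
others for the bidisc or $SL(3,\mathbb R)/SO(3)$. R\"onning \cite{R99} obtained restricted convergence in
products of the regions (\ref{disc}) in the bidisc, and \cite{KK} ends by pointing to polydiscs and symmetric
spaces. To our knowledge, the optimal regions for $L^p$, $1<p<\infty$, have not been determined in any
irreducible space of rank greater than one. This is the problem considered here.

Let $X=G/K$, where $G$ is connected and semisimple, with finite centre and no compact factors.
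We use the standard notation \cite{He}: $G=KAN$, $A=\exp\mathfrak a$, $o=eK$, $P=MAN$, and $\rho$ is half the sum
of the positive roots with their multiplicities $m_\alpha$. Put $\phi(ke^Yn)=e^{-\rho(Y)}$. The Poisson kernel is
$\phi(g^{-1}k)^2$, and for $f$ on the boundary $K/M=G/P$ we define
\[
P_0f(go)=\int_K\phi(g^{-1}k)f(kM)\,dk,\qquad \PP f=\frac{P_0f}{P_01}.
\]
The nilpotent group $V=\overline N$ is identified with an open subset of $G/P$ of full measure. On it
$dk=\phi(v)^2dv$.

Let $\alpha_i$, $i\in\Delta=\{1,\dots,r\}$, be the simple roots, $E_i$ the dual basis of $\mathfrak a$, and
$E=\sum E_i$. For $H\in\mathfrak a$ write
\[
H_i=\alpha_i(H),\qquad d(H)=\min_iH_i,\qquad g^H=e^Hge^{-H}.
\]
Inequalities in $\mathfrak a$ refer to the coordinates $H_i$. The point $ve^Ho$ tends to $v\in V$ as
$d(H)\to\infty$. No relation between the $H_i$ will be assumed.
If $v=\exp\sum_{\alpha>0}y_\alpha$, where $y_\alpha\in\mathfrak g_{-\alpha}$, put
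\[
|v|=\max_\alpha\|y_\alpha\|^{1/\alpha(E)},\qquad B(a)=\{v:|v|<a\},\qquad B=B(1).
\]
Then $|v^{tE}|=e^{-t}|v|$, and $|v^Y|\le|v|$ for $Y\ge0$.

For $I\subset\Delta$, the negative roots in the span of $\{\alpha_i\}_{i\in I}$ define a subgroup $V_I\subset V$.
Its Haar measure is denoted by $\mu_I$, and $B_I(a)=B(a)\cap V_I$, $B_I=B_I(1)$. Deleting the other $y_\alpha$ gives a
homomorphism $\pr_I:V\to V_I$. Let $\Sigma_I$ be the set of indivisible positive roots in this span, and
\[
\ell_I=\#\Sigma_I,\qquad \pi_I(H)=\prod_{\alpha\in\Sigma_I}(1+\alpha(H)),\qquad
2\rho_I=\sum_{\alpha\in\Sigma_I}(m_\alpha+2m_{2\alpha})\alpha .
\]
We omit the index $\Delta$ and write $i$ for $\{i\}$. The group $V_i$ has homogeneous dimension
$Q_i=m_{\alpha_i}+2m_{2\alpha_i}$. Connectedness of $I$ refers to the Dynkin diagram.

An \emph{approach family} is a family $\Omega=(\Omega_H)_{H\ge0}$ of nonempty subsets of $V$ such that
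\begin{equation}\label{family}
\Omega_H\subset\Omega_{H+Y},\quad (\Omega_H)^Y\subset\Omega_H\quad(Y\ge0),\qquad
\bigcup_{H\ge0}(\Omega_H)^H\ \text{is bounded}.
\end{equation}
Thus the sets increase with $H$ and are star-shaped. The approach region at $v\in V$ consists of the points
$ve^H\omega o=v\omega^He^Ho$, $\omega\in\Omega_H$, and its maximal function is
\[
\mathcal L_\Omega u(v)=\sup\{|u(ve^H\omega o)|:\ H\ge0,\ \omega\in\Omega_H\}.
\]
Constant families give admissible convergence. In the upper half-plane the intervals
$\Omega_H=\{|\omega|<a(1+H_1)^p\}$ give the regions (\ref{disc}).

In Section 2 we characterize the families for which convergence holds. Section 3 contains two explicit
consequences. First, $\PP f$ converges within distance $\delta\log d(H)$ of almost every Weyl chamber, for all
$f\in L^p(K/M)$, exactly when $\delta\le p/\max_iQ_i\|\alpha_i\|$. Second, in $SL(n,\mathbb R)/SO(n)$ the exponent $p$ in
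(\ref{disc}) has to be replaced by $3p/(n+1)$. The cases $p=1$ and $p=\infty$ are not treated.

\section{The main theorem and its proof}

Our main result is the following.\footnote{The letters $c$ and $\varepsilon$ stand for positive constants, large and
small respectively, which may change from line to line. They do not depend on the functions involved or on the
scale parameters $H,\bt,\bk$. We write $u\asymp u'$ if $u/c\le u'\le cu$.}

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $\Omega$ be an approach family. The following are equivalent.

{\rm(a)} For all $I\subset\Delta$ and $H\ge0$,
\begin{equation}\label{cond}
\mu_I\big(\pr_I(\Omega_H)B_I\big)\le c\,\pi_I(H)^p.
\end{equation}

{\rm(b)} For every $a>0$ there is $c_a$ such that, for all $f\in L^p(V)$ supported in $B(a)$,
\[
\|\mathcal L_\Omega(\PP f)\|_{L^p(B(a))}\le c_a\|f\|_{L^p(V)}.
\]

{\rm(c)} For every compactly supported $f\in L^p(V)$ and almost every $v\in V$,
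\[
\sup_{\omega\in\Omega_H}|\PP f(ve^H\omega o)-f(v)|\to0\qquad\text{as }d(H)\to\infty.
\]
\end{theorem}

For the usual regions the assumption on the support is removed in Theorem \ref{global}.

The proof has three parts. We majorize $\PP$ by an average of convolutions of measures carried by the rank one
groups $V_i$. We show that such a convolution is smooth, in the operator sense, at the scale of the smallest box
containing its support. We then use this smoothness to remove the simple roots one at a time. As in \cite{KK},
the critical regions are reached by summing pieces whose maximal operators have geometrically decreasing norms.

We start with two known facts. The first is in \cite{An} and \cite[Proposition 2.2.12]{AJ}. The second is a case of the
Gindikin--Karpelevich formula \cite[Chapter IV, \S6]{He}, each factor of which has a simple pole at the origin.

\begin{lemma}\label{known}
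{\rm1)} $P_01(e^Ho)\asymp\pi(H)e^{-\rho(H)}$ for $H\ge0$, and the quotient of the two sides has a positive limit as
$d(H)\to\infty$.

{\rm2)} If $Z=\ker\pr_I$, then $\int_Z\phi(z)^{1+\gamma}dz\asymp\gamma^{\ell_I-\ell}$ for $0<\gamma\le1$.
\end{lemma}

Let $\xi$ be a unit vector spanning the line $\Lambda^{\dim N}\mathfrak n$ in $\Lambda^{\dim N}\mathfrak g$, with the usual
$K$-invariant norm. It has the highest weight $2\rho$, the stabilizer of its line is $P$, and $\phi(g)=\|g\xi\|^{-1/2}$.
For $v\in V\setminus\{e\}$ the vector $v\xi-\xi$ is nonzero and orthogonal to $\xi$, and its weight components are
homogeneous in $v$ of positive integer degrees. Hence $\phi(v)\le\min(1,c|v|^{-1/2})$. Also, for $g'$ in a compact set and $f\ge0$,
\begin{equation}\label{harnack}
\phi(g'g)\asymp\phi(g),\qquad \PP f(gg'o)\asymp\PP f(go).
\end{equation}
A change of variable on the boundary gives
\begin{equation}\label{equiv}
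P_0f(gx)=P_0f_g(x),\qquad f_g(kM)=\phi(gk)f(gkP).
\end{equation}
In particular $P_01(ve^Ho)\asymp P_01(e^Ho)$ for bounded $v$. Since
\[
P_0f(ve^Ho)=e^{-\rho(H)}\int_V(f\phi)(vx^H)\phi(x)\,dx,
\]
Lemma \ref{known} shows that for $H\ge0$, $v\in B(a)$ and $f\ge0$ supported in $B(a)$,
\begin{equation}\label{model}
\PP f(ve^Ho)\asymp\frac1{\pi(H)}\int_Vf(vx^H)\phi(x)\,dx .
\end{equation}

\begin{lemma}\label{cont}
If $f$ is continuous on $K/M$, then $\PP f(ge^Ho)\to f(gP)$ as $d(H)\to\infty$, uniformly for $g$ in compact sets.
\end{lemma}

{\bf Proof.} The continuous function $h(kM)=e^{\rho(E)}\phi(e^Ek)$ is at least $1$, with equality only at $eM$.
By (\ref{equiv}) and Lemma \ref{known},
\[
\PP h(e^Ho)=e^{\rho(E)}P_01(e^{H+E}o)/P_01(e^Ho)\to1.
\]
So the probability measures $f\mapsto\PP f(e^Ho)$ converge weakly to the unit mass at $eM$.
Now apply (\ref{equiv}) to $f$ and to $1$. \hfill$\square$

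\medskip
A finite measure $m$ on $V$ acts on functions by $mg(v)=\int g(vx)\,dm(x)$. Products of measures are
convolutions, and $\delta_x$ is the unit mass at $x$. The image of $m$ under $x\mapsto x^H$ is denoted by $m^H$; it has the
same operator norm on $L^s(V)$ as $m$. Functions on $V_I$ are identified with measures by means of $\mu_I$, and
$\chi_{I,b}$ is the restriction of $\mu_I$ to $B_I(b)$.

For a connected subgroup $U\subset V$ normalized by $A$ let
\[
\MM_Ug(v)=\sup_{Y\in\mathfrak a}\int_{U\cap B}|g(vu^Y)|\,du .
\]
In coordinates of the second kind given by root vectors, $\MM_U$ is dominated by a composition of one-dimensional
Hardy--Littlewood operators. So it is bounded on $L^s(V)$ for $s>1$. We write $g^*$ for the result of applying to $|g|$
a fixed positive linear combination of compositions of such operators. This combination may change from line to line.

Fix $\tau_i\in C_c^\infty(V_i)$ with $\tau_i\ge0$ and $\tau_i\ge1$ on $B_i(3)$. For a word $(i_1,\dots,i_n)$ with letters in $\Delta$
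and for $\bt\in\mathbb Z^n$ put $|\bt|=\max|t_m|$ and
\[
\tau_\bt=\tau_{i_1}^{-t_1E}\cdots\tau_{i_n}^{-t_nE},\qquad Y_i(\bt)=\max\big(\{0\}\cup\{t_m:i_m=i\}\big).
\]
The $m$-th factor lives at scale $e^{t_m}$. The numbers $Y_i(\bt)$ are the coordinates of a vector $Y(\bt)\ge0$.
The support of $\tau_\bt$ lies in $B(c)^{-Y(\bt)}$, and $|\tau_\bt^Hg|\le g^*$.

We need some special words. Let $w_I\in K$ represent the longest element of the Weyl group of $I$.
Choose any numbering of the simple roots. Put $[k]=\{1,\dots,k\}$ and let $I(k)$ be the connected component of $k$ in $[k]$.
The element $w_{[k-1]}^{-1}w_{[k]}$ belongs to the Weyl group of $I(k)$ and has length
$\ell_{I(k)}-\ell_{I(k)\setminus k}$. Fix a reduced word for it, called the \emph{$k$-th block}. The first $k$ blocks
together form a reduced word for $w_{[k]}$, so all $r$ blocks form one for $w=w_\Delta$.
For $\bt\in\mathbb Z^\ell$ let $\bt_I$ be the part of $\bt$ in the blocks with numbers in $I$.
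Given $\theta>0$, put
\[
l_k=Y_k(\bt_{I(k)})=Y_k(\bt_{[k]}),\qquad
W_k=\exp\big(-\theta(l_k-H_k)_+-\theta(\theta|\bt_{I(k)}|-l_k)_+\big).
\]

\begin{lemma}\label{kernel}
Let $q>1$ and $a>0$. There are $\theta,b,c>0$ such that, for $H\ge0$, $v\in B(a)$ and $f\ge0$ supported in $B(a)$,
\[
\PP f(ve^Ho)\le\frac c{\pi(H)}\sum\ \sum_{\bt\in\mathbb Z^\ell}W_1\cdots W_r
\Big((\chi_{\Delta,b}\tau_\bt)^H(f^q)(v)\Big)^{1/q},
\]
where the outer sum is over all numberings of the simple roots.
\end{lemma}

The coordinates used in the proof come from the factorization of intertwining integrals \cite{Sch}. Their dyadic
decomposition is analogous to the description of Mirkovi\'c--Vilonen cycles by string parameters \cite{BG}.

\medskip
{\bf Proof.} \emph{Step 1: passing to $N$.} For $g\in VP$ define $\nu(g)\in V$ and $\eta(g)\in\mathfrak a$ by
$g\in\nu(g)Me^{\eta(g)}N$. Let $d\sigma(n)=e^{-\rho(\eta(nw))}dn$ on $N$. We have $\phi\,dv=\phi^{-1}dk$ and
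$\phi(\nu(g))^{-1}=e^{-\rho(\eta(g))}/\phi(g)$. Thus, on each compact part of the open cell $NwP$ of the boundary, $\phi\,dv$ is
comparable to the image of $\sigma$ under $n\mapsto\nu(nw)$.

The cells $xNwP$, $x\in V$, cover the boundary, because every set $gPwP$ meets $VP$ and hence $V$. Finitely many
such translates of a compact part of $NwP$ therefore suffice. By (\ref{harnack}), bounded left translations change
$\phi\,dv$ by bounded factors. Averaging over them, we obtain
\begin{equation}\label{toN}
\int_Vf(vx^H)\phi(x)\,dx\le c\int_{B(b)}\int_Sf\big(v(y\,\nu(nw))^H\big)\,d\sigma(n)\,dy.
\end{equation}
Here $S$ is the set of those $n$ in a fixed compact subset of $N$ for which $|\nu(nw)^H|\le c$. The last restriction comes
from the support of $f$.

\emph{Step 2: coordinates.} Let $N_i\subset N$ be the group opposite to $V_i$, with its homogeneous norm. The map
$z\mapsto x=\nu(zw_i)$ is a diffeomorphism of $N_i\setminus\{e\}$ onto $V_i\setminus\{e\}$ which commutes with
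conjugation by $A$. Moreover, $\eta(z^Yw_i)=\eta(zw_i)+Y-w_iY$ and $\rho-w_i\rho=Q_i\alpha_i$. By homogeneity,
\begin{equation}\label{rankone}
\begin{gathered}
|x|\asymp|z|^{-1},\qquad \|\eta(zw_i)\|\le c(1+|\log|x||),\\
e^{-\rho(\eta(zw_i))}dz\asymp|z|^{-Q_i}dz\asymp|x|^{-Q_i}dx .
\end{gathered}
\end{equation}
Given a reduced word $(i_1,\dots,i_\ell)$ for $w$, we can write uniquely, modulo $M$,
\[
nw=n_1w_{i_1}\cdots n_\ell w_{i_\ell},\qquad n_m\in N_{i_m},\qquad dn=dn_1\cdots dn_\ell .
\]
The $n_m$ are bounded on $S$. For almost every $n$ we construct $x_m\in V_{i_m}$ and $h_m\in P$ with
\[
n_1w_{i_1}\cdots n_mw_{i_m}=x_1\cdots x_mh_m .
\]
Start with $h_0=e$. Let $i=i_m$ and write $h_{m-1}=n'hn''$, where $n'\in N_i$, $h\in MA$, and $n''$ lies in the normal
subgroup of $N$ given by the positive roots not proportional to $\alpha_i$. This subgroup is normalized by $w_i$. So with
$z_m=n'hn_mh^{-1}$ we can take $x_m=\nu(z_mw_i)$, and
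\[
\eta(h_m)=\eta(z_mw_i)+w_i\eta(h_{m-1}),\qquad dz_m=e^{(\rho-w_i\rho)(\eta(h_{m-1}))}dn_m .
\]
Consequently $e^{-\rho(\eta(h_m))}dn_m=e^{-\rho(\eta(h_{m-1}))}e^{-\rho(\eta(z_mw_i))}dz_m$. By (\ref{rankone}),
\begin{equation}\label{product}
\nu(nw)=x_1\cdots x_\ell,\qquad d\sigma\asymp\prod_m|x_m|^{-Q_{i_m}}dx_m .
\end{equation}

\emph{Step 3: choosing the numbering.} If the word begins with a reduced word for $w_J$, then
$\nu_J=x_1\cdots x_{\ell_J}$ equals $\nu(n_Jw_J)$, where $n_J$ is the projection of $n$ to the group opposite to $V_J$.
Thus $\nu_J$ depends only on $n$ and $J$. Give the number $r$ to an index $i$ maximizing $|\pr_i\nu_\Delta|$.
If $J$ is the set of remaining indices, give the number $r-1$ to an $i\in J$ maximizing $|\pr_i\nu_J|$, and continue.
This partitions $S$ according to numberings. On the part $S'$ belonging to one numbering,
\begin{equation}\label{order}
|\pr_i\nu_{[k]}|\le|\pr_k\nu_{[k]}|\quad(i\le k),\qquad |\pr_i\nu_\Delta|\le ce^{H_i}\quad(i\in\Delta).
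\end{equation}
On $S'$ we use the coordinates of the word made of the blocks.

\emph{Step 4: dyadic cells.} Let $D_\bt=\{e^{t_m}\le|x_m|<e^{t_m+1}\text{ for all }m\}$. By (\ref{product}),
$\sigma(D_\bt)\le c_0$. Ignoring null sets, write $\sigma(S'\cap D_\bt)=c_0e^{-u}$, $u\ge0$. We claim that for every position $m$
in the first $k$ blocks,
\begin{equation}\label{ranges}
-c\sum_{m'<m}|t_{m'}|-u-c\ \le\ t_m\ \le\ \min(H_{i_m},l_k)+u+c .
\end{equation}
Let $i=i_m$. On $D_\bt$ we have $|\pr_k\nu_{[k]}|\le ce^{l_k}$. Fix all variables but $x_m$. Since $\pr_i$ is a homomorphism,
(\ref{order}) confines $x_m$ to a two-sided translate of $B_i(ce^{\min(H_i,l_k)})$. The density of $x_m$ in
(\ref{product}) is comparable to $e^{-Q_it_m}$, and the upper bound follows.

For the lower bound fix $x_1,\dots,x_{m-1}$. Since $n_m$ is bounded, $z_m$ lies in a set of Haar measure at most
$c\exp(c\|\eta(h_{m-1})\|)\le c\exp(c\sum_{m'<m}|t_{m'}|)$. By (\ref{rankone}) the density of $z_m$ is comparable to
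$e^{Q_it_m}$. This proves (\ref{ranges}).

It follows that $l_k\le H_k+u+c$ and, by induction on $m$, that $|\bt_{[k]}|\le c(l_k+u+1)$. For small $\theta$ we therefore have
$e^{-u(1-1/q)}\le cW_1\cdots W_r$. Apply H\"older's inequality in (\ref{toN}) on each set $B(b)\times(S'\cap D_\bt)$,
and use (\ref{product}) and (\ref{model}). \hfill$\square$

\medskip
The next lemma uses the method of iterated convolutions of Christ \cite{Ch} and Ricci and Stein \cite{RS}.
What matters here is its uniformity in $\bt$.

\begin{lemma}\label{smooth}
Fix $\beta\in C_c^\infty(V_I)$, a word $(i_1,\dots,i_n)$ with letters in $I$, and real functions
$\psi_m\in C_c^\infty(V_{i_m})$. Let $\kappa=\beta\,\psi_1^{-t_1E}\cdots\psi_n^{-t_nE}$ and $Y=Y(\bt)$. Then for $1<s<\infty$
\[
\|\delta_z\kappa-\kappa\|_{L^s\to L^s}\le c|z^Y|^\varepsilon,\qquad z\in V_I .
\]
\end{lemma}

{\bf Proof.} After conjugation we must show that $\|D\kappa^Y\|\le c|z|^\varepsilon$ for $|z|\le1$, where $D=\delta_z-\delta_e$.
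The total variation of $\kappa$ is bounded, so by interpolation we may take $s=2$.

The measure $\kappa^Y$ is the image of a fixed $C_c^\infty$ density under the map
\[
(x,x_1,\dots,x_n)\mapsto x^Y\prod_m x_m^{(Y_{i_m}-t_m)E}.
\]
In exponential coordinates this map is polynomial, both in its variables and in the parameters $e^{-Y_i}$ and
$e^{t_m-Y_{i_m}}$. The parameters lie in $[0,1]$, and for each $i\in I$ one of those attached to $i$ equals $1$. These
conditions define a compact parameter set. At each of its points the range of the map contains every $V_i$, $i\in I$.

Let $T=\kappa^Y(\kappa^Y)^*$, the star denoting the adjoint. The groups $V_i$ generate $V_I$. Hence, for a fixed large power
$m$ of $2$, the measure $T^m$ is the image of a fixed $C_c^\infty$ density under a polynomial map $\Psi$ whose range has
positive measure in $V_I$. Some minor $J$ of order $\dim V_I$ of its Jacobian matrix is thus a nonzero polynomial. By compactness we
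can choose $J$ with a coefficient of modulus at least $\varepsilon$.

The set $\{|J|\le2\gamma\}$ then carries mass at most $c\gamma^\varepsilon$. Remove it by a smooth cutoff in $J/\gamma$.
If $\partial$ is a right invariant vector field on $V_I$ and $F$ is a test function, Cramer's rule expresses
$(\partial F)\circ\Psi$ as $J^{-1}$ times a combination of derivatives of $F\circ\Psi$ with polynomial coefficients.
Integration by parts shows that the derivatives of the remaining measure have total variation at most $c\gamma^{-2}$. Thus
\[
\|DT^m\|\le c(\gamma^\varepsilon+\gamma^{-2}|z|),\qquad0<\gamma\le1.
\]
Take $\gamma=|z|^{1/3}$. It remains to use $\|D\kappa^Y\|^2\le2\|DT\|$ and $\|DT^j\|^2\le2\|DT^{2j}\|$. \hfill$\square$

\medskip
When $j\in I$ is given, we write $J=I\setminus j$ and $Z=V_I\cap\ker\pr_J$. Conjugation by $e^{tE_j}$ fixes $V_J$
pointwise, and
\begin{equation}\label{contract}
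|z^{tE_j}|\le e^{-\varepsilon t}|z|,\qquad z\in Z,\quad t\ge0 .
\end{equation}

\begin{lemma}\label{cover}
Let $D\subset V_I$ satisfy $D^Y\subset D$ for $Y\ge0$, and let $0<n=\mu_I(DB_I)<\infty$. Then $D\subset B_I(cn)$.
For $j\in I$ and $t\ge0$, the set $D^{tE_j}\setminus\pr_J(D)B_I$ can be covered by at most $ce^{-\varepsilon t}n$ left
translates of $B_I$.
\end{lemma}

{\bf Proof.} The quasidistance $|x^{-1}y|$ is equivalent to a left invariant metric. So a curve $\Gamma$ whose ends are at
distance $R$ satisfies $\mu_I(\Gamma B_I)\ge\varepsilon R$. The first assertion follows by considering the curves
$x^{uE}$, $u\ge0$, for $x\in D$.

Let $x_1,\dots,x_m$ be points of $D^{tE_j}\setminus\pr_J(D)B_I$ whose mutual distances exceed a large constant. The curve
$x_k^{uE_j}$, $u\ge0$, stays in $D^{tE_j}\cap x_kZ$. It tends to $\pr_Jx_k\in\pr_J(D)$, which is at distance at least $1$ from $x_k$.
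Stop it when it first reaches distance $1/2$ from $x_k$, and apply $x\mapsto x^{-tE_j}$. This map does not decrease
distances. We obtain $m$ curves $\Gamma_k\subset D$ for which the sets $\Gamma_kB_I$ are disjoint. By (\ref{contract}) the ends of
each are at distance at least $e^{\varepsilon t}/2$. Hence $m\le ce^{-\varepsilon t}n$, and a maximal system of such points gives the
covering. \hfill$\square$

\medskip
In the next three lemmas we assume (\ref{cond}), and $H\ge0$ has integer coordinates. Let $\Omega_{I,H}$ be the union of the
sets $\pr_I\Omega_{H'}$ over all $H'\ge0$ with $H'_i=H_i$ for $i\in I$. By (\ref{family}) it is star-shaped and is the union of an
increasing sequence of these sets. Therefore
\[
\mu_I(\Omega_{I,H}B_I)\le c\pi_I(H)^p,\qquad \pr_J\Omega_{I,H}\subset\Omega_{J,H}\quad(J\subset I).
\]
We introduce the maximal functions
\[
\NN_{I,H}g(v)=\sup_{\omega\in\Omega_{I,H}}\int_{B_I(b)}|g(v(\omega y)^H)|\,dy,\qquad \NN_{\varnothing,H}g=|g| .
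\]
They depend only on $(H_i)_{i\in I}$, and sums over $H$ refer to these coordinates. All statements are made for every radius
$b\ge1$. In an inequality between such operators the radius on the right may be a larger constant than that on the left.

Since $\Omega_{I,H}$ is covered by $c\pi_I(H)^p$ left translates of $B_I$, replacing the supremum by an $\ell^s$ sum gives
\begin{equation}\label{trivial}
\|\NN_{I,H}g\|_s\le c\pi_I(H)^{p/s}\|g\|_s .
\end{equation}
If $I$ is the disjoint union of sets $I'$ and $I''$ not joined in the Dynkin diagram, then $V_I=V_{I'}\times V_{I''}$ and
$\pi_I=\pi_{I'}\pi_{I''}$. For $g\ge0$ and positive measures $m',m''$ on the two factors,
\begin{equation}\label{split}
\NN_{I,H}(m'm''g)\le\NN_{I',H}\big(m'\NN_{I'',H}(m''g)\big).
\end{equation}
Finally, fix $\beta\in C_c^\infty(V_I)$ with $\beta\ge0$ and $\beta(e)>0$. Then $\chi_{I,b}\le c\chi_{I,b}\beta$, so
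\begin{equation}\label{insert}
\NN_{I,H}g\le c\,\NN_{I,H}(\beta^Hg),\qquad g\ge0 .
\end{equation}

\begin{lemma}\label{single}
Let $\kappa$ and $Y$ be as in Lemma \ref{smooth}, and let $j\in I$. Then for $g\in L^2(V)$
\[
\NN_{I,H}(\kappa^Hg)\le c\,\NN_{I\setminus j,H}\big(\MM_{V_I}(\kappa^Hg)\big)+R,\qquad
\|R\|_2\le c\pi_I(H)^{p/2}e^{-\varepsilon Y_j}\|g\|_2 .
\]
\end{lemma}

{\bf Proof.} Put $F=\kappa^Hg$ and $Y'=\frac12Y_jE_j$. Let $\zeta$ be the normalized Haar measure of $Z$ on $Z\cap B^{-Y'}$.
By Lemma \ref{smooth} and (\ref{contract}), $\|F-\zeta^HF\|_2\le ce^{-\varepsilon Y_j}\|g\|_2$. In view of (\ref{trivial}), we
can include $\NN_{I,H}(F-\zeta^HF)$ in $R$.

The measure $\chi_{I,b}\zeta$ is supported in $B_I(c)^{-Y'}$, and its density is at most $c/\mu_I(B_I^{-Y'})$. Hence
\[
\NN_{I,H}(\zeta^HF)(v)\le c\sup_{\omega\in\Omega_{I,H}}\int_{B_I(c)}\big|F\big(v(\omega^{Y'}y)^{H-Y'}\big)\big|\,dy .
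\]
Suppose that $\omega^{Y'}\in\omega'B_I$ with $\omega'\in\Omega_{J,H}$. Then the integral is at most
$c\MM_{V_I}F(v(\omega'u)^H)$ for every $u\in B_J$. Averaging in $u$ gives the first term. By Lemma \ref{cover}, the remaining
points $\omega^{Y'}$ are covered by $ce^{-\varepsilon Y_j}\pi_I(H)^p$ translates of $B_I$. Their contribution is estimated as in
(\ref{trivial}) and included in $R$. \hfill$\square$

\medskip
We now take the supremum over $H$.

\begin{lemma}\label{allscales}
Let $1<s<\infty$ and $0\le g\in L^s(V)$.

{\rm1)} For every $I$ we have $\|\sup_H\pi_I(H)^{-p/s}\NN_{I,H}g\|_s\le c\|g\|_s$.

{\rm2)} Let $I$ be connected, $j\in I$ and $\lambda\ge1$. For every word with letters in $I$,
\[
\Big\|\sup_{H:\ Y_j(\bt)\le\lambda\log\pi_I(H)}\pi_I(H)^{-p/s}\NN_{I,H}(\tau_\bt^Hg)\Big\|_s
\le c(1+|\bt|)^re^{-\varepsilon Y_j(\bt)}\|g\|_s,
\]
where $c$ and $\varepsilon$ may depend on $\lambda$.
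\end{lemma}

{\bf Proof.} Let first $s=2$. We use induction on $\#I$, the empty set being trivial. For disconnected $I$, part 1) follows from
(\ref{split}). For connected $I$ it is part 2) for the empty word. So let $I$ be connected, assume 1) for its proper subsets,
and let us prove 2). We may suppose that $\lambda$ is large and that $I=\{1,\dots,n\}$. Put
$\Lambda=\Lambda(H)=\lceil\lambda\log\pi_I(H)\rceil$.

\emph{A reproducing formula.} Let $L_i$ be the positive sub-Laplacian of $V_i$. Let $\Phi$ be real and even, with $\Phi(0)=1$ and
$\widehat\Phi\in C_c^\infty(\mathbb R)$. The kernel of $a_k=\Phi(e^k\sqrt{L_i})$ is smooth and has integral $1$ \cite{Hu}. It has
compact support by finite propagation speed \cite{Me}. Also $a_k^H=a_{k-H_i}$. For integers $k<\Lambda$ put
\[
\psi_{i,k}=3a_k+3a_{k+1}-2a_k^2-2a_ka_{k+1}-2a_{k+1}^2,\qquad \widetilde\psi_{i,k}=a_k-a_{k+1}.
\]
Both have integral zero. Let $\psi_{i,\Lambda}=3a_\Lambda-2a_\Lambda^2$ and $\widetilde\psi_{i,\Lambda}=a_\Lambda$.
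Telescoping the operators $3a_k^2-2a_k^3$ shows that $\sum_{k\le\Lambda}\psi_{i,k}\widetilde\psi_{i,k}$ is the identity on $L^2$.
Apply this for $i=1$ to $g$, then for $i=2$ to each $\widetilde\psi_{1,k_1}^Hg$, and so on. We get
\[
(\beta\tau_\bt)^Hg=\sum_{k_1,\dots,k_n\le\Lambda}\kappa_\bk^Hg_{\bk,H},
\]
where
\[
\kappa_\bk=\beta\tau_\bt\psi_{1,k_1}\cdots\psi_{n,k_n},\qquad
g_{\bk,H}=(\widetilde\psi_{n,k_n}\cdots\widetilde\psi_{1,k_1})^Hg .
\]
Clearly $|\kappa_\bk^Hg_{\bk,H}|\le g^*$. For fixed $\bk$ we also have
\begin{equation}\label{orth}
\sum_{H:\ \Lambda(H)\ge\max k_i}\|g_{\bk,H}\|_2^2\le ce^{r|\bk|/\lambda}\|g\|_2^2 .
\end{equation}
Indeed, the spectral theorem gives $\sum_k\|(a_k-a_{k+1})h\|_2^2\le c\|h\|_2^2$. Summing successively over $H_n,\dots,H_1$,
we see that the terms with $\Lambda(H)>\max k_i$ contribute at most $c\|g\|_2^2$. In the other terms
$1+H_i\le\pi_I(H)\le e^{|\bk|/\lambda}$, so there are at most $e^{r|\bk|/\lambda}$ of them.

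\emph{Estimates of the pieces.} Put
\[
l=\max_i\max(Y_i(\bt),k_i),\qquad l'=\max_i(-k_i)_+ .
\]
If $x\in B_I(ce^l)$ and $y\in B_I(c)$, the total variation of $\beta\delta_x\delta_y-\beta\delta_x$ is at most
$c\|\log(xyx^{-1})\|\le ce^{c_1l}|y|$, with some $c_1\ge1$. When $l'>0$, the factor $\psi_{i,k_i}$ with $k_i=-l'$ has integral zero
and lives at scale $e^{-l'}$. Hence the total variation of $\kappa_\bk$ is at most $ce^{c_1l-l'}$.

If $l'>2c_1l$, put $R_{\bk,H}=\NN_{I,H}(\kappa_\bk^Hg_{\bk,H})$ and use (\ref{trivial}). If $l'\le2c_1l$, apply
Lemma \ref{single} with an index at which the maximum defining $l$ is attained, and call the remainder $R_{\bk,H}$. In both cases
\begin{equation}\label{rem}
\|R_{\bk,H}\|_2\le c\pi_I(H)^{p/2}e^{-\varepsilon_0(|\bk|+Y_j(\bt))}\|g_{\bk,H}\|_2,
\end{equation}
with $\varepsilon_0>0$ independent of $\lambda$. The second case occurs for at most $c(1+\Lambda+|\bt|)^r$ values of $\bk$. By (\ref{insert}),
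\begin{equation}\label{pieces}
\NN_{I,H}(\tau_\bt^Hg)\le c(1+\Lambda+|\bt|)^r\sum_{i\in I}\NN_{I\setminus i,H}g^*+c\sum_\bk R_{\bk,H}.
\end{equation}
Replace the supremum over $H$ by an $\ell^2$ sum. If $\lambda>r/\varepsilon_0$, then (\ref{orth}) and (\ref{rem}) give
\[
\sum_\bk\big\|\sup_H\pi_I(H)^{-p/2}R_{\bk,H}\big\|_2\le ce^{-\varepsilon_0Y_j(\bt)}\|g\|_2 .
\]
Since $I$ is connected, $\sum_{i\in I}\alpha_i$ belongs to $\Sigma_I$. So for every $i\in I$ we have
$\pi_I/\pi_{I\setminus i}\ge1+\sum_{m\in I}H_m\ge\varepsilon\pi_I^{1/\ell}$. When $Y_j(\bt)\le\lambda\log\pi_I(H)$, this implies
\[
(1+\Lambda)^r\pi_I(H)^{-p/2}\le ce^{-\varepsilon Y_j(\bt)}\pi_{I\setminus i}(H)^{-p/2}.
\]
The induction hypothesis now applies to the first sum in (\ref{pieces}). This settles the case $s=2$.

\emph{Other exponents.} The integral defining $\NN_{I,H}g(v)$ is at most $c\MM_{V_I}g(v(\omega y)^H)$ for every $y\in B_I(b)$. Therefore
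\[
(\NN_{I,H}g)^{s/2}\le c\,\NN_{I,H}\big((\MM_{V_I}g)^{s/2}\big),
\]
and 1) for $s$ follows from 1) for $2$. Since $\tau_\bt^Hg\le g^*$, the left side in 2) is at most $c\|g\|_s$ for every $s>1$.
Linearize the suprema by measurable choices $H(v)$ and $\omega(v)$. The resulting linear operator maps $L^s(dv)$ into
$L^s(\pi_I(H(v))^{-p}dv)$, and these two measures do not depend on $s$. Riesz--Thorin interpolation with the case $s=2$ gives 2).
\hfill$\square$

\medskip
The next lemma removes one simple root and leaves the initial part of the convolution unchanged.

\begin{lemma}[main]\label{remove}
Let $I$ be connected, $j\in I$ and $1<s<\infty$. Consider a word with letters in $I$, and write $\bt=(\bt',\bt'')$, where the initial
part $\bt'$ does not involve the letter $j$. For $0\le g\in L^s(V)$ there are functions $G_\bt$, independent of $H$, such that
\begin{gather*}
\NN_{I,H}(\tau_\bt^Hg)\le\NN_{I\setminus j,H}(\tau_{\bt'}^Hg^*)+\pi_I(H)^{p/s}G_\bt,\\
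\|G_\bt\|_s\le c(1+|\bt|)^re^{-\varepsilon Y_j(\bt)}\|g\|_s .
\end{gather*}
\end{lemma}

{\bf Proof.} Put $l=Y_j(\bt)$, and let $\lambda$ be a large constant. The $H$ with $l\le\lambda\log\pi_I(H)$ are covered by
Lemma \ref{allscales}. Consider the other $H$. They satisfy $\pi_I(H)<e^{l/\lambda}$, so their number is at most $e^{rl/\lambda}$.

Put $Y'=Y(\bt)-\frac l2E_j$ and $\kappa=\beta\tau_\bt$. Let $\zeta$ be the normalized Haar measure of $Z$ on $Z\cap B^{-Y'}$.
By Lemma \ref{smooth}, (\ref{contract}) and (\ref{trivial}),
\[
\sum_H\pi_I(H)^{-p/s}\|\NN_{I,H}((\kappa-\zeta\kappa)^Hg)\|_s\le ce^{rl/\lambda}e^{-\varepsilon l}\|g\|_s,
\]
with $\varepsilon$ independent of $\lambda$. For large $\lambda$ these terms can be included in $G_\bt$. By (\ref{insert}) it remains to
estimate $\NN_{I,H}((\zeta\kappa)^Hg)$.

Let $x,y\in B_I(c)^{-Y'}$. The map $z\mapsto\pr_J(xy)^{-1}xzy$ preserves the Haar measure of $Z$ and sends
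$Z\cap B^{-Y'}$ into $Z\cap B(c')^{-Y'}$ for some constant $c'$. Let $\zeta'$ be the normalized Haar measure on the latter set. Then
\begin{equation}\label{commute}
m_1\zeta m_2\le c\,\pr_J(m_1m_2)\,\zeta'
\end{equation}
for all positive measures $m_1,m_2$ on $B_I(c)^{-Y'}$.

Write $\omega\in\Omega_{I,H}$ as $\omega'z$, with $\omega'\in\Omega_{J,H}$ and $z\in Z$. Lemma \ref{cover} gives
$|z|\le c\pi_I(H)^p\le ce^{pl/\lambda}$. So $|z^{Y'}|\le c$ by (\ref{contract}), if $\lambda$ is large. Since $Y'\ge Y(\bt')$, we may apply
(\ref{commute}) to $m_1=\delta_z\chi_{I,b}$ and $m_2=\beta\tau_{\bt'}$. The result is
\[
\delta_\omega\chi_{I,b}\,\zeta\kappa\le c\,\delta_{\omega'}\chi_{J,b'}\,\tau_{\bt'}\,\zeta'\tau_{\bt''}
\]
for some constant $b'$. Finally, $c(\zeta'\tau_{\bt''})^Hg\le g^*$. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{main}.} \emph{(a) implies (b).} We may assume $f\ge0$. For fixed $t\in\mathbb R$, the sets
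$(\Omega_H)^{tE}$ form an approach family, which satisfies (\ref{cond}) if and only if $\Omega$ does. If $H'$ is obtained by rounding
up the coordinates of $H$, then
\[
e^H\omega o=e^{H'}\omega^{H-H'}e^{H-H'}o,\qquad \omega^{H-H'}\in(\Omega_{H'})^{-E}.
\]
By (\ref{harnack}) it is therefore enough to consider integer $H$.

Choose $1<q<p$ and put $s=p/q$. Fix a numbering as in Lemma \ref{kernel}. Call $I$ \emph{closed} if $I(k)\subset I$ for all
$k\in I$. The letters belonging to $\bt_I$ then lie in $I$. We claim that for each closed $I$ there are numbers
$\Theta_I=\Theta_I(H,\bt_I)>0$ such that, for all $g\ge0$,
\begin{equation}\label{claim}
\sum_{\bt_I}\Theta_I\prod_{k\in I}W_k\le c\pi_I(H),\qquad
\Big\|\sup_{H,\bt_I}\Theta_I^{-q}\NN_{I,H}(\tau_{\bt_I}^Hg)\Big\|_s\le c\|g\|_s .
\end{equation}
We argue by induction, starting with $\Theta_\varnothing=1$. Let $k=\max I$. Then $I(k)$ is a component of $I$. If $I\ne I(k)$, both
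$I(k)$ and $I\setminus I(k)$ are closed, and by (\ref{split}) we can take $\Theta_I=\Theta_{I(k)}\Theta_{I\setminus I(k)}$.

If $I=I(k)$, then $J=I\setminus k$ is closed. Apply Lemma \ref{remove} with $j=k$ and $\bt'=\bt_J$. With its $\varepsilon$, put
\[
\Theta_I=\Theta_J+\pi_I(H)(1+|\bt_I|)^{2\ell+1}e^{-\varepsilon l_k/q}.
\]
The second inequality in (\ref{claim}) follows, because $p/s=q$ and the series $\sum(1+|\bt_I|)^{r-2\ell-1}$ converges.

For the first inequality, note that $W_k\le\exp(-\theta(\theta|\bt_I|-H_k)_+)$. The $k$-th block has length $\ell_I-\ell_J$, so the
sum of $W_k$ over the variables of this block is at most
\[
c(1+H_k)^{\ell_I-\ell_J}\le c\pi_I(H)/\pi_J(H).
\]
This deals with the term $\Theta_J$. The other term contributes at most $c\pi_I(H)$, since all $W_i\le1$ and
$W_ke^{-\varepsilon l_k/q}$ decreases exponentially in $|\bt_I|$, uniformly in $H$. The claim is proved.

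Let $F$ be the supremum in (\ref{claim}) for $I=\Delta$ and $g=f^q$. For $v\in B(a)$ the points $v\omega^H$ are bounded. Applying
Lemma \ref{kernel} at these points, we obtain $\mathcal L_\Omega(\PP f)\le c\sum F^{1/q}$ on $B(a)$, the sum being over the
numberings. Since $\|F^{1/q}\|_p\le c\|f\|_p$, (b) follows.

\emph{(a) implies (c).} Let $\alpha$ be a positive root and $I$ the set of simple roots occurring in it. By Lemma \ref{cover}, the
coordinate $y_\alpha$ of $\omega\in\Omega_H$ has norm at most $c\pi_I(H)^c\le c(1+\alpha(H))^c$. Hence $\omega^H\to e$ uniformly as
$d(H)\to\infty$. Lemma \ref{cont} gives (c) for continuous $f$, and (b) extends it to $L^p$ by density.

\emph{If (a) fails, so do (b) and (c).} Suppose that (\ref{cond}) fails for some $I$. By monotonicity, for every $k\ge1$ there is $H$ with
\[
d(H)\ge k,\qquad \mu_I(\pr_I(\Omega_H)B_I)\ge2^k\pi_I(H)^p .
\]
Increasing the coordinates outside $I$, we may assume that they all equal a large number $t\ge\max_{i\in I}H_i$. Then
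$\pi(H)\asymp\pi_I(H)t^{\ell-\ell_I}$.

Let now $Z=\ker\pr_I$. As in (\ref{contract}), $|z^H|<1$ if $z\in Z$ and $|z|<e^{\varepsilon t}$. Put $\gamma=c_2/t$. By
Lemma \ref{known} and the bound $\phi(z)\le c|z|^{-1/2}$,
\[
\int_{Z\setminus B(e^{\varepsilon t})}\phi^{1+2\gamma}\le ce^{-\varepsilon c_2/2}\int_Z\phi^{1+\gamma}
\le\frac12\int_Z\phi^{1+2\gamma}
\]
if the constant $c_2$ is large. Since $\phi\le1$, it follows that
\begin{equation}\label{lower}
\int_{Z\cap B(e^{\varepsilon t})}\phi(z)\,dz\ge t^{\ell-\ell_I}/c .
\end{equation}
For a large constant $a$, let $f_k$ be $k\pi_I(H)$ times the characteristic function of
$\{x\in B(a):\pr_Ix\in B_I(a)^H\}$. Put
\[
U_k=\big(B_I\,\pr_I(\Omega_H)^{-1}\big)^H(Z\cap B).
\]
The sets $U_k$ are uniformly bounded, and $\|f_k\|_p^p\le ck^p2^{-k}\mu(U_k)$. For $v\in U_k$ there is $\omega\in\Omega_H$ with
$\pr_I(v\omega^H)\in B_I^H$. Then $f_k(v\omega^Hx^H)=k\pi_I(H)$ for all $x\in B_I(Z\cap B(e^{\varepsilon t}))$. By (\ref{model}),
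(\ref{harnack}) and (\ref{lower}),
\[
\PP f_k(ve^H\omega o)\ge k/c .
\]
The same holds after a bounded left translation of $f_k$ and $U_k$.

We finish by the random translation argument of Stein \cite{St}. For each $k$ take $\lceil1/\mu(U_k)\rceil$ left translates of the
pair $(f_k,U_k)$, by independent elements uniformly distributed in a large fixed ball. By the Borel--Cantelli lemma and Fubini's theorem,
there is a choice for which almost every $v\in B$ lies in infinitely many of the translated sets. The supremum $f$ of the translated
functions has compact support, and $\|f\|_p^p\le c\sum k^p2^{-k}<\infty$. It satisfies
\begin{equation}\label{diverge}
\limsup_{d(H)\to\infty}\ \sup_{\omega\in\Omega_H}\PP f(ve^H\omega o)=\infty\qquad\text{for almost all }v\in B .
\end{equation}
This contradicts both (b) and (c). \hfill$\square$

\section{Some generalizations and examples}

\subsection{Global form of Theorem \ref{main}.}

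We now move the regions by $K$ and allow all $f\in L^p(K/M)$. For this the regions must be insensitive to a change of chart.
Call an approach family \emph{stable} if each $\Omega_H$ is invariant under conjugation by $M$ and, for every compact
$C\subset P$, there are $t,R\ge0$ and a compact $C'\subset G$ with
\begin{equation}\label{stable}
Ce^H\Omega_H\subset e^H(\Omega_H)^{-tE}C'\qquad\text{whenever }d(H)\ge R .
\end{equation}

\begin{theorem}\label{global}
Let $1<p<\infty$ and let $\Omega$ be stable. Condition (\ref{cond}) holds if and only if, for every $f\in L^p(K/M)$ and almost
every $k\in K$,
\[
\sup_{\omega\in\Omega_H}|\PP f(ke^H\omega o)-f(kM)|\to0\qquad\text{as }d(H)\to\infty .
\]
In that case, for all sufficiently large $R$,
\[
\Big\|\sup_{d(H)\ge R,\ \omega\in\Omega_H}|\PP f(ke^H\omega o)|\Big\|_{L^p(K)}\le c\|f\|_{L^p(K/M)} .
\]
\end{theorem}

{\bf Proof.} Assume (\ref{cond}). Since $V$ has full measure, any two boundary points lie in a common chart $k_0V$, $k_0\in K$.
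By compactness there is a finite partition of $K/M$ such that any two of its pieces lie in a common set $k_0B(a)$. It suffices to take
$f\ge0$ supported in one piece and $kM$ in one piece. As $\PP$ commutes with $K$, we may assume $k_0=e$. Then $k\in vC$, where
$v\in B(a)$ represents $kM$ and $C\subset P$ is a fixed compact set. The maximal inequality follows from (\ref{stable}),
(\ref{harnack}) and Theorem \ref{main} for the family $(\Omega_H)^{-tE}$. Convergence follows from Lemma \ref{cont} as before.

Conversely, choose a compact $C\subset P$ with $B\subset KC$ and $C^{-uE}\subset C$ for $u\ge0$. Conjugating (\ref{stable}) by $e^{tE}$ gives
\[
Ce^H(\Omega_H)^{tE}\subset e^H\Omega_H(C')^{tE}.
\]
If (\ref{cond}) fails, take the function $f$ in (\ref{diverge}) for the family $(\Omega_H)^{tE}$. By (\ref{harnack}), convergence fails for
this $f$ on a set of positive measure. \hfill$\square$

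\subsection{Logarithmic neighbourhoods of Weyl chambers.}

Admissible convergence takes place at bounded distance from a Weyl chamber. The next theorem shows how fast this distance may grow.
Let $\dist$ be the Riemannian distance in $X$, and let $\gamma=\max_iQ_i\|\alpha_i\|$, with the corresponding norm on $\mathfrak a^*$.

\begin{theorem}\label{tubes}
Let $1<p<\infty$, $a>0$ and $\delta\ge0$. The following holds if and only if $\delta\le p/\gamma$: for every $f\in L^p(K/M)$ and
almost every $k$, we have $\PP f(x)\to f(kM)$ whenever
\[
\dist(x,ke^Ho)\le\delta\log(1+d(H))+a,\qquad d(H)\to\infty .
\]
\end{theorem}

{\bf Proof.} Put
\[
D(R)=\{v\in V:\dist(vo,Ao)\le R\},\qquad \Omega_H=D\big(\delta\log(1+d(H))+a\big).
\]
The horospherical projection $e^Yvo\mapsto e^Y\pr_I(v)o$ of $X$ onto the totally geodesic subspace $AV_Io$ does not increase distances.
For $I=\varnothing$ this gives $\|H-H'\|\le\dist(e^H\omega o,e^{H'}o)$. So, for large $d(H)$, the regions in the statement and the
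regions of $\Omega$ contain each other after an arbitrarily small change of $a$.

For $Y\ge0$, the function $\dist(v^{uY}o,Ao)=\dist(ve^{-uY}o,Ao)$ is convex and bounded on $u\ge0$, hence nonincreasing. Thus $D(R)$ is
star-shaped. For $v\in D(R)$ we have $\dist(vo,o)\le2R$, so $|v|\le c\|v\xi\|\le ce^{cR}$. Therefore $\Omega_H\subset B(c(1+d(H))^c)$, and
$\Omega$ is an approach family. The same bound shows that $\omega^{-1}n^{-H}\omega$ is bounded for $\omega\in\Omega_H$ and $n$ in a
compact subset of $N$. For $h\in MA$ we have
\[
hne^H\omega=e^H(h\omega h^{-1})\,h\,(\omega^{-1}n^{-H}\omega).
\]
Since $\Omega_H$ is star-shaped and $M$-invariant, $\Omega$ is stable.

It remains to test (\ref{cond}). We have $\pr_ID(R)=D(R)\cap V_I$ and $D(R)B\subset D(R+c)$. In rank one,
$\dist(vo,Ao)=\|\alpha_i\|^{-1}\log^+|v|+O(1)$ for $v\in V_i$. Hence
\[
\mu_i(\pr_i(D(R))B_i)\asymp e^{Q_i\|\alpha_i\|R},
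\]
and the conditions with $\#I=1$ say exactly that $\delta\gamma\le p$.

Let $\#I\ge2$. The Riemannian volume of $AV_Io$ in the coordinates $e^Yvo$ is a multiple of $dY\,dv$. For each $v\in D(R)\cap V_I$
there is a unit ball of vectors $Y$ with $\dist(e^Yvo,o)\le R+1$. The usual bound for the volume of a ball gives
\[
\mu_I(D(R)\cap V_I)\le c(1+R)^re^{2\|\rho_I\|R}.
\]
The vector $2\rho_I$ is a sum of $\ell_I$ vectors which are not all parallel. Each has length at most $\gamma$, since every indivisible
root is conjugate to a simple one. So $2\|\rho_I\|<\gamma\ell_I$. As $\pi_I(H)\ge(1+d(H))^{\ell_I}$, condition (\ref{cond}) holds for
$I$ when $\delta\gamma\le p$. Now apply Theorem \ref{global}. \hfill$\square$

\subsection{Multidimensional analogues of the regions (\ref{disc}).}

Finally we enlarge the admissible box by a separate factor for each simple root. Let $T(H)\ge0$ be a nondecreasing function of $H\ge0$
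with values in $\mathfrak a$, such that $T(H)\le H/2+cE$. Put $\Omega_H=B(a)^{-T(H)}$.

\begin{theorem}\label{boxes}
For this family, the convergence and the maximal inequality of Theorem \ref{global} hold if and only if
\begin{equation}\label{boxcond}
e^{2\rho_I(T(H))}\le c\,\pi_I(H)^p\qquad\text{for all connected }I\subset\Delta\text{ and all }H\ge0 .
\end{equation}
\end{theorem}

{\bf Proof.} The left side of (\ref{boxcond}) is comparable to that of (\ref{cond}), and both sides of (\ref{boxcond}) are
multiplicative over components. So only stability needs proof. Write $T=T(H)$ and $H'=H-T$. For $h\in C$ and $y\in B(a)$,
\[
he^Hy^{-T}=e^{H'}h^{-H'}y\,e^T .
\]
As $d(H)\to\infty$, the elements $h^{-H'}$ approach a compact subset of $MA$. Thus $h^{-H'}y=y_1h_1$ with bounded $y_1\in V$ and
$h_1\in P$. The product above equals $e^Hy_1^{-T}h_1^{-T}$, and $h_1^{-T}$ is bounded because $T\ge0$. \hfill$\square$

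\medskip
Take $T_i(H)=\delta_i\log(1+H_i)$, with $\delta_i\ge0$. For a product of spaces of rank one, (\ref{boxcond}) says that $\delta_i\le p/Q_i$.
With one factor we recover the exponent of \cite{KK}. In the polydisc we get products of the regions (\ref{disc}) with unrestricted
approach, which can also be obtained by iterating the inequality of \cite{KK}.

In irreducible spaces new conditions appear. Let $X=SL(n,\mathbb R)/SO(n)$, so that $V$ consists of the lower unitriangular matrices.
Let all $\delta_i$ equal $\delta$, and put $y_i=e^{-H_i}$. Up to the value of $a$, the region at $kM$ consists of the points $kxe^Ho$ with
\[
|x_{ji}|<a\prod_{i\le m<j}y_m\Big(\log\frac e{y_m}\Big)^\delta,\qquad1\le i<j\le n .
\]
\emph{Almost everywhere convergence in these regions for all $f\in L^p$, together with the strong type inequality, holds if and only if}
\[
\delta\le\frac{3p}{n+1}.
\]

Indeed, a connected $I$ is of type $A_{m-1}$ with $m\le n$, and $2\rho_I=\sum_{i<m}i(m-i)\alpha_i$ after a shift of indices. With
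$u_i=\log(1+H_i)$, condition (\ref{boxcond}) becomes
\[
\delta\sum_{i<m}i(m-i)u_i\le p\sum_{1\le i<j\le m}\max(u_i,\dots,u_{j-1}),\qquad u_i\ge0 .
\]
Integrating over level sets, we may suppose that $u_i\in\{0,1\}$. If all $u_i=1$, the two sums are $\binom m2\frac{m+1}3$ and $\binom m2$.
For $m=n$ this proves necessity. A maximal run of $h-1$ zeros lowers the second sum by $\binom h2$, and the first by at least
\[
\sum_{i<h}i(m-i)=\binom h2\Big(m-\frac{2h-1}3\Big)\ge\binom h2\frac{m+1}3 .
\]
So the first sum never exceeds $(m+1)/3$ times the second, which proves sufficiency.

\end{document}
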